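\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\eps}{\varepsilon}

\title[The maximum product of cross-intersecting families]
{The maximum product of two cross-intersecting families for all $n$, $k$ and $l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n>k+l$ we determine the maximum of $|\cA||\cB|$ over cross-intersecting families $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}l$, and we find all extremal pairs. The answer is given by an explicit greedy rule with at most $n/(n-k-l+1)$ steps. The same rule solves the problem for biased measures $\mu_\alpha,\mu_\beta$ whenever $\alpha+\beta<1$ and $n$ is at least an explicit constant. We also prove that a lexicographic pair is optimal as soon as it is locally optimal. For stars this gives two conjectures of Tokushige. Finally, every lexicographic pair is the unique optimum on an open set of parameters.
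\end{abstract}

\maketitle

\section{Introduction}

Two families $\cA,\cB\subset2^{[n]}$ are \emph{cross-intersecting} if $A\cap B\ne\emptyset$ for all $A\in\cA$ and $B\in\cB$. Let $M(n,k,l)$ be the maximum of $|\cA||\cB|$ over cross-intersecting $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}l$. Put $\mu_t(\cA)=\sum_{A\in\cA}t^{|A|}(1-t)^{n-|A|}$, and let $m(n,\alpha,\beta)$ be the maximum of $\mu_\alpha(\cA)\mu_\beta(\cB)$ over cross-intersecting $\cA,\cB\subset2^{[n]}$. This is nondecreasing in $n$, and $m(\alpha,\beta)$ denotes its limit.

The values of $M(n,k,l)$ for $k+l\ge n$ and of $m(\alpha,\beta)$ for $\alpha+\beta\ge1$ are elementary; see \cite{T}. We assume throughout that
\[
k,l\ge1,\quad d:=n-k-l\ge1,\qquad\qquad \alpha,\beta>0,\quad \eps:=1-\alpha-\beta>0 .
\]

\subsection{Previous results}
A \emph{star} consists of all sets (of the relevant size) containing a fixed element. Pyber \cite{P} and Matsumoto and Tokushige \cite{MT} proved that two stars with a common centre are optimal if $k,l\le n/2$. Other proofs are in \cite{Bey,ST}. The biased analogue, for $\alpha,\beta\le1/2$, is in \cite{T0,STT}.

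Tokushige \cite{T} studied the remaining range $l>n/2$, respectively $\beta>1/2$. He compared the stars with the pairs
\begin{equation}\label{eq:Tpairs}
\{A: 1\in A\text{ or }\{2,\dots,j+2\}\subset A\},\qquad
\{B: 1\in B\text{ and }B\cap\{2,\dots,j+2\}\ne\emptyset\}
\end{equation}
for $j\ge0$. His main theorem says that if all these pairs have product of measures less than $\alpha\beta$, then $m(\alpha,\beta)=\alpha\beta$. For such $(\alpha,\beta)$ he also showed that stars are the only optimal pairs for $k=\lfloor\alpha n\rfloor$, $l=\lfloor\beta n\rfloor$ and $n>n_0(\alpha,\beta)$. He obtained a result for all $n$ under a stronger hypothesis.

He conjectured that comparison with \eqref{eq:Tpairs} suffices for every $n$ \cite[Conjecture 1]{T}, and that stars are the only optimal pairs in his biased theorem \cite[Conjecture 2]{T}. The general values of $M$ and $m$ are his Problems 1 and 2, and he expected infinitely many optimal structures to appear.

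As far as I know, these are still the best results in that range. Recent work extends the classical theorem in other directions. Chang, Liu and Liu \cite{CLL} treat $r$ families of uniformities at most $(r-1)n/r$. Wu and Feng \cite{WF} allow coordinate-dependent biases, all at most $1/2$. Xiang and Zhang \cite{XZ} allow more general objective functions, for families of equal uniformity.

\subsection{The greedy rule}
Let $w=w_1\cdots w_r$ be a word in the letters $\la,\lb$, of length $|w|=r\ge0$. Write $|w|_\la$ and $|w|_\lb$ for the numbers of its letters of each kind. Let $\cA_w$ be the family of sets whose indicator vector $(t_1,t_2,\dots)$ satisfies
\begin{equation}\label{eq:formula}
t_1\circ_1\bigl(t_2\circ_2(\cdots(t_r\circ_r t_{r+1})\cdots)\bigr),
\qquad \circ_i=\begin{cases}\text{or}&\text{if }w_i=\la,\\ \text{and}&\text{if }w_i=\lb.\end{cases}
\end{equation}
Define $\cB_w$ in the same way with ``or'' and ``and'' interchanged. Both families are increasing, and $B\in\cB_w$ if and only if $[n]\setminus B\notin\cA_w$. So they are cross-intersecting. We call $(\cA_w,\cB_w)$ a \emph{lexicographic pair}. The empty word $\emptyset$ gives the stars, and $\la\lb^j$ gives \eqref{eq:Tpairs}.

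We treat the two problems together.

\smallskip\noindent\emph{Uniform model.} The first family consists of $k$-sets and the second of $l$-sets, and $\cA_w,\cB_w$ are restricted accordingly. The \emph{weight} of a family is its size. Put
\[
n_w=n-|w|,\quad k_w=k-|w|_\lb,\quad l_w=l-|w|_\la,\quad p_w=k_w/n_w,\quad q_w=l_w/n_w .
\]
Thus $n_w=k_w+l_w+d$. The word $w$ is \emph{admissible} if $k_w,l_w\ge1$. Put $U_\emptyset=\binom nk$ and $V_\emptyset=\binom nl$.

\smallskip\noindent\emph{Biased model.} The ground set is $[n]$ for an arbitrary $n$. The \emph{weight} is $\mu_\alpha$ for the first family and $\mu_\beta$ for the second. Every word is admissible. Put $p_w=\alpha$, $q_w=\beta$ and $U_\emptyset=V_\emptyset=1$.

\smallskip
In both models, a \emph{node} is an admissible word or a one-letter extension of one. A node that is not admissible is a \emph{leaf}. Start with $X_\emptyset=Y_\emptyset=0$, and for admissible $w$ define
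\begin{equation}\label{eq:rec}
\begin{gathered}
x_w=X_w+p_wU_w,\qquad y_w=Y_w+q_wV_w,\\
(X,Y,U,V)_{w\la}=\bigl(x_w,\;Y_w,\;(1-p_w)U_w,\;q_wV_w\bigr),\\
(X,Y,U,V)_{w\lb}=\bigl(X_w,\;y_w,\;p_wU_w,\;(1-q_w)V_w\bigr).
\end{gathered}
\end{equation}
In the uniform model $U_w=\binom{n_w}{k_w}$ and $V_w=\binom{n_w}{l_w}$. We check in Section~\ref{sec:tree} that $x_w$ and $y_w$ are the weights of $\cA_w$ and $\cB_w$. For every node put
\[
\theta_w=\frac{p_wq_w}{1-p_w-q_w},\qquad \rho_w=\theta_wU_w-X_w,\qquad \sigma_w=\theta_wV_w-Y_w .
\]

\begin{quote}
\textbf{The rule.} Start with the empty word $w$. As long as $\rho_w>0$ and $\sigma_w>0$, append $\la$ to $w$ if $\rho_wy_w\ge\sigma_wx_w$, and append $\lb$ otherwise.
\end{quote}
At a leaf $\theta_w=0$, so the rule never goes beyond a leaf.

\subsection{New results}
A cross-intersecting pair is \emph{optimal} if the product of its weights is $M(n,k,l)$, respectively $m(\alpha,\beta)$. An admissible word $u$ is \emph{optimal} if $(\cA_u,\cB_u)$ is. Two pairs are \emph{isomorphic} if one permutation of the ground set maps one pair to the other. Let $w^-$ be the part of $w$ before its last $\la$, and $w^+$ the part before its last $\lb$, when these letters occur.

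\begin{theorem}\label{thm:main}
In either model the rule stops at a nonempty word $w$, and the following hold.
\begin{enumerate}
\item[(i)] The maximum $M(n,k,l)$, respectively $m(\alpha,\beta)$, equals
\[
X_wY_w+\max\{X_wV_w,\;Y_wU_w\}.
\]
\item[(ii)] The optimal words are exactly these: $w^-$ if $X_wV_w\ge Y_wU_w$; $w^+$ if $Y_wU_w\ge X_wV_w$; and $w$ if $\rho_w=\sigma_w=0$. A pair is optimal if and only if it is isomorphic to $(\cA_u,\cB_u)$ for an optimal word $u$.
\item[(iii)] In the uniform model $|w|\le n/(d+1)$. In the biased model
\[
|w|<\frac1\eps,\qquad |w|\le\left\lceil\frac{\ln(1/\eps)}{\min\{\alpha,\beta\}}\right\rceil,
\]
and $m(n,\alpha,\beta)=m(\alpha,\beta)$ for all $n\ge|w|$.
\end{enumerate}
\end{theorem}

In particular, there are at most three optimal pairs up to isomorphism. Three occur at $(\alpha,\beta)=(1-1/\sqrt2,\,2-\sqrt2)$, where the rule stops at $w=\la\lb$ with $\rho_w=\sigma_w=0$.

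\begin{example}
For $(n,k,l)=(21,7,13)$ the rule runs as follows.
\[
\begin{array}{l|rrrr|c}
w&x_w&y_w&\rho_w&\sigma_w&\text{next letter}\\\hline
\emptyset&38760&125970&503880&881790&\la\\
\la&65892&75582&286824&529074&\lb\\
\la\lb&47328&107406&64056&115362&\la\\
\la\lb\la&53516&95030&20740&41106&\lb\\
\la\lb\la\lb&&&-27308&-54990&\text{stop}
\end{array}
\]
Since $47328\cdot107406<53516\cdot95030$, we get $M(21,7,13)=53516\cdot95030$. The only optimal word is $\la\lb\la$, which gives neither the stars nor one of the pairs \eqref{eq:Tpairs}.
\end{example}

The next theorem describes by explicit inequalities the parameters for which a given pair is optimal. Call two admissible words \emph{adjacent} if one is obtained from the other by appending $\la\lb^j$ or $\lb\la^j$ for some $j\ge0$. So the words adjacent to $u$ are $u^-$ and $u^+$, when they exist, and the admissible words $u\la\lb^j$ and $u\lb\la^j$.

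\begin{theorem}\label{thm:local}
In either model, an admissible word $u$ is optimal if and only if $x_vy_v\le x_uy_u$ for every $v$ adjacent to $u$. It is the only optimal word if and only if all these inequalities are strict.
\end{theorem}

The case $u=\emptyset$ gives both conjectures of \cite{T}. As in that paper, we let the second family have the larger parameter. For $j\ge k$ the $k$-sets of the first family in \eqref{eq:Tpairs} form a star, so these $j$ play no role.

\begin{corollary}\label{cor:stars}
Let $k\le l$ and $k+l<n$. Then $M(n,k,l)=\binom{n-1}{k-1}\binom{n-1}{l-1}$ if and only if
\[
\left(\binom{n-1}{k-1}+\binom{n-j-2}{k-j-1}\right)\left(\binom{n-1}{l-1}-\binom{n-j-2}{l-1}\right)\le\binom{n-1}{k-1}\binom{n-1}{l-1}
\]
for $0\le j\le k-1$. Let $\alpha\le\beta$ and $\alpha+\beta<1$. Then $m(\alpha,\beta)=\alpha\beta$ if and only if
\[
\bigl(1+(1-\alpha)\alpha^j\bigr)\bigl(1-(1-\beta)^{j+1}\bigr)\le1\qquad\text{for all }j\ge0 .
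\]
In both cases, stars with a common centre are the only optimal pairs if and only if all the inequalities are strict.
\end{corollary}

Finally, no finite list of structures could replace the rule, because every word is needed.

\begin{theorem}\label{thm:all}
For every word $u$ there are a nonempty open set $O\subset\{(\alpha,\beta):\alpha,\beta>0,\ \alpha+\beta<1\}$ and an integer $n_0$ with the following property. The word $u$ is the only optimal word in the biased model whenever $(\alpha,\beta)\in O$, and in the uniform model whenever $(k/n,l/n)\in O$ and $n\ge n_0$.
\end{theorem}

The uniform problem is thus solved for all parameters. We do not determine $m(n,\alpha,\beta)$ in general for the finitely many $n<|w|$.

\subsection{Method}
As in \cite{MT,T}, the Kruskal--Katona theorem reduces the problem to lexicographic pairs, of which there can be exponentially many. We arrange their weights in a binary tree of rectangles. In each rectangle we bound all the weights by a hyperbola that passes through three of them.

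For the largest rectangle this is the known eigenvalue-type bound
\[
\frac{st}{(1-s)(1-t)}\le\frac{p_\emptyset q_\emptyset}{(1-p_\emptyset)(1-q_\emptyset)}
\]
on the densities $s,t$ of a cross-intersecting pair; compare \cite{Bey} and the log-odds inequality in \cite{WF}. The new step is to use it in every rectangle. Along each hyperbola the product $xy$ is a convex or a concave function of $x$, and this permits a binary search.

We use only the Kruskal--Katona theorem and the basic properties of shifting. Below, ``by symmetry'' refers to interchanging the two families, together with $k\leftrightarrow l$, $\alpha\leftrightarrow\beta$, $\la\leftrightarrow\lb$ and the two coordinates.

\section{A tree of rectangles}\label{sec:tree}

In the lexicographic order, $F$ precedes $G$ if $\min(F\triangle G)\in F$. For $\cH\subset\binom{[N]}s$, let $D_t(\cH)$ be the family of $t$-subsets of $[N]$ that are disjoint from some member of $\cH$.

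\medskip\noindent
\textbf{Kruskal--Katona theorem} \cite{Kr,Ka}.
\emph{Let $\cH,\cL\subset\binom{[N]}s$, where $\cL$ is a lexicographic initial segment and $|\cH|\ge|\cL|$. Then $|D_t(\cH)|\ge|D_t(\cL)|$ for $0\le t\le N-s$. Equivalently, the upper shadow of $\cH$ on each level is at least as large as that of $\cL$.}
\medskip

Let $|w|=r$ and $J=\{i:w_i=\lb\}$. Evaluate \eqref{eq:formula} on a set $A$ from left to right. At the first $i\le r$ where $A$ differs from $J$, the set is accepted if $i\in A$ and rejected if $i\notin A$. If $A\cap[r]=J$, then $A$ is undecided after $r$ steps, and it is accepted exactly when $r+1\in A$. Hence $\cA_w$ is a lexicographic initial segment. The minimal sets satisfying \eqref{eq:formula} are the sets $(J\cap[i])\cup\{i\}$ with $i\in[r+1]\setminus J$, so they have at most $|w|_\lb+1$ elements.

Among the undecided sets, those containing $r+1$ carry a proportion $p_w$ of the weight. By induction from \eqref{eq:rec}, $X_w$ is the weight of the sets accepted in the first $r$ steps, and $U_w$ is the weight of the undecided sets. So for admissible $w$ the family $\cA_w$ has weight $x_w$. The symmetric statements hold for $\cB_w$.

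For a node $w$ define a rectangle and two of its vertices, which we call its \emph{corners}:
\[
R_w=[X_w,X_w+U_w]\times[Y_w,Y_w+V_w],\qquad z_w^-=(X_w,Y_w+V_w),\qquad z_w^+=(X_w+U_w,Y_w).
\]
If $w$ is admissible, the point $z_w=(x_w,y_w)$ lies in the interior of $R_w$. By \eqref{eq:rec},
\[
R_{w\lb}\text{ has corners }z_w^-,\,z_w,\qquad R_{w\la}\text{ has corners }z_w,\,z_w^+ .
\]
It follows that distinct admissible words have distinct values $x_w$. Also, $z_w^-=z_{w^-}$ if $w$ contains $\la$, and $X_w=0$ otherwise. Similarly $z_w^+=z_{w^+}$ if $w$ contains $\lb$, and $Y_w=0$ otherwise. In the biased model the diameter of $R_w$ tends to $0$ as $|w|\to\infty$.

Let $Z_w$ be the closure of the set of all corners $z_v^\pm$, where $v$ runs over the nodes with prefix $w$, including $w$ itself. Put $Z=Z_\emptyset$. Each $Z_w$ is a compact subset of $R_w$, and
\[
Z_w=Z_{w\la}\cup Z_{w\lb}\ \text{ if $w$ is admissible},\qquad Z_w=\{z_w^-,z_w^+\}\ \text{ if $w$ is a leaf}.
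\]

Call $(x,y)$ \emph{feasible} if it is the pair of weights of a cross-intersecting pair. The next lemma is standard in the uniform model. Its biased form is essentially the biased Kruskal--Katona theorem of Ellis, Keller and Lifshitz \cite{EKL}.

\begin{lemma}\label{lem:KK}
Let $(x,y)$ be feasible and $w$ admissible. If $x\ge x_w$, then $y\le y_w$. If $y\ge y_w$, then $x\le x_w$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Let $(\cA,\cB)$ have weights $(x,y)$.

Consider the uniform model. If an $l$-set $B$ is not in $\cB_w$, then $[n]\setminus B$ satisfies \eqref{eq:formula}. So it contains a minimal such set, which has at most $|w|_\lb+1\le k$ elements. Since $n-l\ge k$, it contains a $k$-set of $\cA_w$. Thus $D_l(\cA_w)=\binom{[n]}l\setminus\cB_w$. If $x\ge x_w$, the Kruskal--Katona theorem gives
\[
y\le\tbinom nl-|D_l(\cA)|\le\tbinom nl-|D_l(\cA_w)|=y_w .
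\]

In the biased model, suppose first that $x>x_w$. For large $N$, take the $\lfloor\alpha N\rfloor$-subsets of $[N]$ whose trace on $[n]$ lies in $\cA$, and the $\lfloor\beta N\rfloor$-subsets whose trace lies in $\cB$. These two families are cross-intersecting, and their densities tend to $x$ and $y$. The densities of $\cA_w$ and $\cB_w$ on the same levels tend to $x_w$ and $y_w$. So the uniform case gives $y\le y_w$.

If $x=x_w$, apply this to $v=w\lb\la^j$. The corners of $R_{v\la}$ are $z_v$ and $z_w$. Hence $x_v<x_w$, and $y\le y_v\to y_w$ as $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dom}
Every feasible point is coordinatewise at most some point of $Z$.
\end{lemma}

\begin{proof}
A feasible point $(x,y)$ lies in $R_\emptyset$. Suppose that it lies in $R_w$ with $w$ admissible. If $(x,y)\le z_w$, we are done. Otherwise, by Lemma~\ref{lem:KK}, there are two cases. Either $x>x_w$ and $y<y_w$, and we pass to $R_{w\la}$, or $y>y_w$ and $x<x_w$, and we pass to $R_{w\lb}$.

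If this continues forever, we are in the biased model and $(x,y)$ is a limit of corners, so it lies in $Z$. If we reach a leaf $w\lb$, then $k_w=1$ and $U_{w\lb}=1$. Since $x<x_w$ is an integer, $x=X_w$ and $(x,y)\le z_w^-$. A leaf $w\la$ is symmetric.
\end{proof}

\section{Nested hyperbolas}

For admissible $w$ put $K_w=\theta_w(1+\theta_w)U_wV_w>0$ and
\[
h_w(x)=\frac{K_w}{x+\rho_w}-\sigma_w\qquad(X_w\le x\le X_w+U_w).
\]
On this interval $x+\rho_w\ge\theta_wU_w>0$.

\begin{lemma}\label{lem:hyp}
Let $w$ be admissible. Every $(x,y)\in Z_w$ satisfies
\[
(x+\rho_w)(y+\sigma_w)\le K_w,
\]
that is, $y\le h_w(x)$. Equality holds exactly at the three points $z_w^-$, $z_w$, $z_w^+$.
\end{lemma}

\begin{proof}
We first check equality at the three points, omitting the subscript $w$. At the point $(X+sU,Y+tV)$ the left side is $(s+\theta)(t+\theta)UV$. This equals $K$ for $(s,t)=(0,1)$ and $(1,0)$. It also equals $K$ for $(s,t)=(p,q)$, because $pq=\theta(1-p-q)$.

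Next, let $v\in\{w\la,w\lb\}$ be admissible. We claim that $\rho_v<\rho_w$. As $X_v\ge X_w$, it suffices to show $\theta_vU_v<\theta_wU_w$. In the biased model $\theta_v=\theta_w$ and $U_v<U_w$. In the uniform model
\[
\theta_wU_w=\frac{l_w}d\binom{n_w-1}{k_w-1},
\]
while $\theta_vU_v$ is $\frac{l_w-1}d\binom{n_w-2}{k_w-1}$ or $\frac{l_w}d\binom{n_w-2}{k_w-2}$. Both are smaller, which proves the claim.

The graphs of $h_v$ and $h_w$ both pass through the corners $(x_1,y_1)$ and $(x_2,y_2)$ of $R_v$, where $x_1<x_2$ and $y_1>y_2$. A function $K/(x+\rho)-\sigma$ through these points, with $x_1+\rho>0$, equals
\[
y_2+(y_1-y_2)\cdot\frac{x_2-x}{x_2-x_1}\cdot\frac{x_1+\rho}{x+\rho}.
\]
For $x_1<x<x_2$ this is strictly increasing in $\rho$. Hence
\begin{equation}\label{eq:nest}
h_v\le h_w\ \text{ on }[x_1,x_2],\quad\text{with equality only at }x_1\text{ and }x_2 .
\end{equation}

By iterating \eqref{eq:nest}, the point $z_u$ lies on or below the graph of $h_w$ for every admissible $u$ with prefix $w$. These points, together with $z_w^\pm$, are dense in $Z_w$. This proves the inequality for all admissible $w$.

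Finally, suppose that $z\in Z_w$ lies on the graph of $h_w$. Then $z\in Z_v$ for some $v\in\{w\la,w\lb\}$. If $v$ is a leaf, $z$ is a corner of $R_v$. If $v$ is admissible, the same follows from the inequality for $v$ and \eqref{eq:nest}. So $z\in\{z_w^-,z_w,z_w^+\}$.
\end{proof}

Write $f(x,y)=xy$ and $g_w(x)=xh_w(x)$. We shall use three facts about an admissible word $w$.

\begin{enumerate}
\item[(F1)] If $z=(x,y)\in Z_w$, then $f(z)\le g_w(x)$. Equality holds at $z_w^-,z_w,z_w^+$, and at no other point with $x>0$.
\item[(F2)] The function $g_w$ is strictly concave if $\rho_w>0$, and convex if $\rho_w\le0$. It is constant if and only if $\rho_w=\sigma_w=0$.
\item[(F3)] Let $\rho_w>0$. If $\rho_wy_w\ge\sigma_wx_w$, then $f<f(z_w)$ on $Z_{w\lb}\setminus\{z_w\}$. Otherwise $f<f(z_w)$ on $Z_{w\la}\setminus\{z_w\}$.
\end{enumerate}

Fact (F1) is Lemma~\ref{lem:hyp}. Fact (F2) follows from
\[
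g_w'(x)=\frac{K_w\rho_w}{(x+\rho_w)^2}-\sigma_w .
\]
For (F3), substitute $K_w=(x_w+\rho_w)(y_w+\sigma_w)$ to get
\[
g_w'(x_w)=\frac{\rho_wy_w-\sigma_wx_w}{x_w+\rho_w}.
\]
By strict concavity, $g_w(x)<g_w(x_w)=f(z_w)$ for all $x<x_w$ in the first case, and for all $x>x_w$ in the second. Now apply (F1).

\section{Lexicographic pairs are determined by their weights}

\begin{proposition}\label{prop:rigid}
In either model, if $w$ is admissible and a cross-intersecting pair $(\cA,\cB)$ has weights $(x_w,y_w)$, then it is isomorphic to $(\cA_w,\cB_w)$.
\end{proposition}

The uniform case belongs to the theory of equality in the Kruskal--Katona theorem, due to F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mo}. We include a proof for completeness.

Write $\cH(i)=\{H\setminus\{i\}:i\in H\in\cH\}$ and $\cH(\bar i)=\{H\in\cH:i\notin H\}$, both on the ground set $[n]\setminus\{i\}$. Write $H+i$ for $H\cup\{i\}$. For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already in the family. Applying $S_{ij}$ to two cross-intersecting families preserves their sizes and keeps them cross-intersecting. A family is \emph{shifted} if all shifts fix it. Lexicographic initial segments are shifted.

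The next lemma follows Frankl's proof \cite{Fr} of the Kruskal--Katona theorem.

\begin{lemma}\label{lem:shifted}
Let $k,l\ge1$ and $n>k+l$. Let $\cB\subset\binom{[n]}l$ be shifted and have a member not containing $1$. Let $\cL\subset\binom{[n]}l$ be a lexicographic initial segment all of whose members contain $1$. If $|\cB|\ge|\cL|$, then $|D_k(\cB)|>|D_k(\cL)|$.
\end{lemma}

\begin{proof}
We use induction on $k$. Since $\cB$ is shifted, its members have no common element. Hence $|D_1(\cB)|=n>|D_1(\cL)|$. Let $k\ge2$.

We first show that $|\cB(\bar n)|\ge|\cL(\bar n)|$. This is clear if $|\cB(n)|\le|\cL(n)|$. Otherwise, let $G$ be the first $(l-1)$-subset of $[n-1]$ outside the initial segment $\cL(n)$. Each $H\in\cL(\bar n)$ precedes $G+n$, so $H\setminus\{\max H\}\in\cL(n)\cup\{G\}$. Thus $\cL(\bar n)$ is contained in the upper shadow of $\cL(n)\cup\{G\}$. Since $\cB$ is shifted, $\cB(\bar n)$ contains the upper shadow of $\cB(n)$. The Kruskal--Katona theorem now gives $|\cB(\bar n)|\ge|\cL(\bar n)|$.

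Every shifted $\cH\subset\binom{[n]}l$ satisfies
\[
|D_k(\cH)|=|D_k(\cH(\bar n))|+|D_{k-1}(\cH(\bar n))| .
\]
Indeed, if a $k$-set $F$ is disjoint from $H\in\cH$ and $n\in H$, then we may replace $n$ in $H$ by an element outside $F\cup H$. So only the members of $\cH(\bar n)$ matter, and we split according to whether $n\in F$.

Compare this identity for $\cB$ and $\cL$. The first term is at least as large for $\cB$, by the Kruskal--Katona theorem. The second is strictly larger by induction, because $\cB(\bar n)$ is shifted and contains $\{2,\dots,l+1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By Lemma~\ref{lem:KK} the pair is \emph{maximal}: no set can be added to either family.

\smallskip\noindent\emph{Uniform model.}
We use induction on $|w|$, for all $n,k,l$ at once, and a secondary induction on $\sum_{B\in\cB}\sum_{i\in B}i$. By symmetry assume that $w$ is empty or $w=\la v$. Then all members of $\cB_w$ contain $1$.

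It suffices to show that the members of $\cB$ have a common element. Indeed, relabel this element as $1$. By maximality $\cA$ contains every $k$-set containing $1$. If $w$ is empty, the sizes show that both families are stars. If $w=\la v$, then $(\cA(\bar1),\cB(1))$ is cross-intersecting and has the weights of $v$ for the parameters $(n-1,k,l-1)$, so the induction on $|w|$ applies.

Suppose that $\cB$ is shifted and some member avoids $1$. Then Lemma~\ref{lem:shifted} gives
\[
|\cA|\le\tbinom nk-|D_k(\cB)|<\tbinom nk-|D_k(\cB_w)|=x_w,
\]
where the last equality was shown in the proof of Lemma~\ref{lem:KK}. This is a contradiction.

If $\cB$ is not shifted, choose $i<j$ with $\cB':=S_{ij}(\cB)\ne\cB$, and put $\cA'=S_{ij}(\cA)$. By the secondary induction, $(\cA',\cB')$ is isomorphic to $(\cA_w,\cB_w)$. So there is an element $c$ that lies in all members of $\cB'$, and $\cA'$ contains all $k$-sets containing $c$. We have $c\ne j$, since some set was moved. If $c\ne i$, then $c$ lies in all members of $\cB$. So let $c=i$, and put
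\[
\cQ=\{G\subset[n]\setminus\{i,j\}:G+i\in\cB'\}.
\]
For each $G\in\cQ$ exactly one of $G+i$ and $G+j$ lies in $\cB$; colour $G$ by $i$ or $j$ accordingly. All other members of $\cB$ contain both $i$ and $j$. It remains to show that only one colour occurs.

The family $\cB'$ is shifted for some ordering of $[n]$, so $\cQ$ is shifted for the induced ordering. Hence any two members of $\cQ$ are joined by a sequence of single-element exchanges within $\cQ$. If both colours occur, there are therefore $G,G'\in\cQ$ with $|G\cup G'|=l$ and $G+i,\,G'+j\in\cB$. As $n-2-l\ge k-1$, some $(k-1)$-set $F$ is disjoint from $G\cup G'\cup\{i,j\}$. Since $F+i\in\cA'$, one of $F+i$ and $F+j$ lies in $\cA$. But the first is disjoint from $G'+j$ and the second from $G+i$, a contradiction.

\smallskip\noindent\emph{Biased model.}
By maximality, $\cA$ is increasing and $\cB=\{B:[n]\setminus B\notin\cA\}$. Put $\varphi(t)=\mu_t(\cA)$ and $\psi_w(t)=\mu_t(\cA_w)$. Then $\mu_{1-t}(\cB)=1-\varphi(t)$ and $\mu_{1-t}(\cB_w)=1-\psi_w(t)$.

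Let $\alpha<t<1-\beta$. Lemma~\ref{lem:KK} for the biases $(\alpha,1-t)$ gives $\varphi(t)\ge\psi_w(t)$. For the biases $(t,\beta)$ it gives $\varphi(t)\le\psi_w(t)$. Hence $\varphi=\psi_w$ as polynomials.

We show by induction on $|w|$ that an increasing family $\cA$ with $\mu_t(\cA)\equiv\psi_w(t)$ is isomorphic to $\cA_w$. By symmetry, passing to $\cB$ if necessary, assume that $w$ is empty or $w=\la v$. Then $\psi_w(t)$ is $t$ or $t+(1-t)\psi_v(t)$. Hence $\varphi(0)=0$ and $\varphi'(0)\ge1$, so $\cA$ contains a singleton, say $\{1\}$. Therefore $\varphi(t)=t+(1-t)\mu_t(\cA(\bar1))$. If $w$ is empty, then $\cA(\bar1)$ is empty and $\cA$ is a star. Otherwise $\mu_t(\cA(\bar1))\equiv\psi_v(t)$, and induction applies.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Termination.} The rule does not stop at the empty word. For admissible $v$ put $\xi_v=X_v/(p_vU_v)$ and $\eta_v=Y_v/(q_vV_v)$. The two denominators do not increase when a letter is appended; in the uniform model they are $\binom{n_v-1}{k_v-1}$ and $\binom{n_v-1}{l_v-1}$. By \eqref{eq:rec}, each letter therefore increases $\xi+\eta$ by at least $1$. So $\xi_v+\eta_v\ge|v|$.

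If the rule does not stop at $v$, then $v$ is admissible, $\xi_v<\theta_v/p_v$ and $\eta_v<\theta_v/q_v$. Hence
\[
|v|<\frac{p_v+q_v}{1-p_v-q_v}.
\]
In the uniform model this reads $d|v|<k+l-|v|$, that is, $(|v|+1)(d+1)\le n$. In the biased model it reads $|v|+1<1/\eps$. So the rule stops, and the first two bounds in (iii) hold.

For the logarithmic bound, suppose that $\alpha\le\beta$. The first letter is then $\la$. After $r\ge1$ steps the current word $v$ has $X_v\ge\alpha$ and $U_v\le(1-\alpha)^r$. Thus $\rho_v\le\alpha(\beta e^{-\alpha r}/\eps-1)$, which is negative for $r\ge\ln(1/\eps)/\alpha$. If $\alpha>\beta$, the first letter is $\lb$ and the argument is symmetric.

\smallskip\noindent\emph{The maximum.} Let $Z^*$ be the set of points where $f$ attains its maximum on the compact set $Z$. This maximum is positive. By (F3), each step of the rule preserves the property $Z^*\subset Z_v$ of the current word $v$. So $Z^*\subset Z_w$ for the final word $w$.

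We claim that $Z^*$ consists of the corner or corners of $R_w$ with the larger product, together with $z_w$ if $\rho_w=\sigma_w=0$. If $w$ is a leaf, then $Z_w=\{z_w^-,z_w^+\}$ and $\rho_w+\sigma_w=-X_w-Y_w<0$, so the claim holds.

Otherwise, by symmetry, assume that $\rho_w\le0$. Then $g_w$ is convex, so its maximum is $\max\{f(z_w^-),f(z_w^+)\}$. By (F1), this is also the maximum of $f$ on $Z_w$, and $Z^*\subset\{z_w^-,z_w,z_w^+\}$. A convex function attains its maximum at an interior point only if it is constant. So by (F2), $z_w\in Z^*$ if and only if $\rho_w=\sigma_w=0$. This proves the claim.

Now $f(z_w^-)=X_wY_w+X_wV_w$ and $f(z_w^+)=X_wY_w+Y_wU_w$. A corner $z_w^\pm$ with positive product equals $z_{w^\pm}$, so all points of $Z^*$ are feasible. By Lemma~\ref{lem:dom}, $Z^*$ is exactly the set of weights of optimal pairs. This gives (i), and with Proposition~\ref{prop:rigid} it gives (ii).

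Finally, one of the words $w^\pm$ is optimal, and its pair involves at most $|w|$ elements. This gives the last statement of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The conditions are clearly necessary. Put $P=f(z_u)>0$, and suppose that $f(z_v)\le P$ for all $v$ adjacent to $u$. Call a point $z\in Z$ \emph{good} if $f(z)<P$, or $z=z_u$, or $z=z_v$ for some $v$ adjacent to $u$. Good points satisfy $f\le P$. By Lemma~\ref{lem:dom}, both statements follow once we show that every point of $Z$ is good.

\smallskip\noindent\emph{Step 1: the points of $Z_u$.}
By symmetry it suffices to treat $Z_{u\la}$. Let $v=u\la\lb^j$ be a node. Then $z_v^-=z_u$. The other corner $z_v^+$ is $z_{u\la\lb^{j-1}}$ if $j\ge1$. If $j=0$ it is $z_u^+$, which equals $z_{u^+}$ or has product $0$. So both corners of $R_v$ are good.

Suppose that $v$ is admissible. Then $z_v$ is good as well. Hence $g_v$ equals $P$ at the left end of its interval, and is at most $P$ at $x_v$ and at the right end. If $g_v$ is convex, then $g_v\le P$ on the whole interval. If $g_v$ is concave, then $g_v(x_v)\le g_v(X_v)$ implies that $g_v(x)\le g_v(x_v)\le P$ for $x\ge x_v$. In both cases (F1) shows that $f<P$ on $Z_{v\la}\setminus\{z_v,z_v^+\}$. So all points of $Z_{v\la}$ are good.

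A point of $Z_{u\la}$ that lies in none of these sets $Z_{v\la}$ lies in $Z_{u\la\lb^j}$ for every node $u\la\lb^j$. In the uniform model it is then a corner of the leaf of this form. In the biased model it equals $z_u$, because the rectangles shrink to that point. In both cases it is good.

\smallskip\noindent\emph{Step 2: the remaining points.}
We show that all points of $Z_w$ are good for every prefix $w$ of $u$, by downward induction on $|w|$. Step 1 is the case $w=u$. Let $w$ be a proper prefix. By symmetry assume that $w\lb$ is a prefix of $u$.

By induction all points of $Z_{w\lb}$ are good. In particular $z_w^-$ and $z_w$ are good, so
\[
g_w(X_w)\le P,\qquad g_w(x_w)\le P .
\]
The point $z_u$ lies in the interior of $R_u\subset R_{w\lb}$, so $X_w<x_u<x_w$. By (F1), $g_w(x_u)>f(z_u)=P$. Thus $g_w$ is not convex, and by (F2) it is concave. As $g_w(x_u)>g_w(x_w)$, it follows that $g_w(x)<g_w(x_w)\le P$ for $x>x_w$. By (F1), $f<P$ on $Z_{w\la}\setminus\{z_w\}$. This completes the induction, and the case $w=\emptyset$ proves the theorem.
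\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stars}]
For the empty word, $\rho_\emptyset>0$ and
\[
\rho_\emptyset y_\emptyset-\sigma_\emptyset x_\emptyset=\theta_\emptyset U_\emptyset V_\emptyset(q_\emptyset-p_\emptyset)\ge0 .
\]
By (F3), every admissible word $\lb\la^j$ has a strictly smaller product than the stars. The other words adjacent to $\emptyset$ are the admissible words $\la\lb^j$. Their pairs are \eqref{eq:Tpairs}, and the stated inequalities compare their products with that of the stars.

In the uniform model with $l\ge2$, the word $\la\lb^j$ is admissible exactly for $j\le k-1$. If $l=1$, then $k=1$, the empty word is the only admissible word, and the single stated inequality holds strictly. Now apply Theorem~\ref{thm:local} and Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first give a finite sufficient condition, valid in both models. Put $s_w=V_w/U_w$. Appending $\lb$ to an admissible word $w$ multiplies $s_w$ by $(1-q_w)/p_w>1$. Appending $\la$ multiplies it by $q_w/(1-p_w)<1$.

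If $v=u\la\lb^j$ is admissible, then $z_v=(x_u+U_{v\lb},\,y_u-V_{v\lb})$. So $f(z_v)<f(z_u)$ whenever $s_{v\lb}>y_u/x_u$. Symmetrically, for $v=u\lb\la^j$ we have $f(z_v)<f(z_u)$ whenever $s_{v\la}<y_u/x_u$. By Theorem~\ref{thm:local}, $u$ is therefore the only optimal word if, for some integer $t\ge0$, the words $u\la\lb^t$ and $u\lb\la^t$ are admissible and
\begin{gather}
s_{u\lb\la^t}<y_u/x_u<s_{u\la\lb^t},\label{eq:c1}\\
f(z_v)<f(z_u)\quad\text{for all $v$ adjacent to $u$ with }|v|\le|u|+t.\label{eq:c2}
\end{gather}

Consider the biased model, and write $\psi_v(p)=\mu_p(\cA_v)$. Since $\psi_u(0)=0$ and $\psi_u(1)=1$, we can fix $\alpha\in(0,1)$ with $\psi_u(\alpha)=1/2$. Let $\beta=1-\alpha-\eps$ with $\eps$ small. For every word $v$,
\[
x_v=\psi_v(\alpha),\qquad y_v=1-\psi_v(\alpha+\eps),\qquad
s_v=\Bigl(1-\frac\eps{1-\alpha}\Bigr)^{|v|_\la}\Bigl(1+\frac\eps\alpha\Bigr)^{|v|_\lb}.
\]
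At $\eps=0$ the three quantities in \eqref{eq:c1} all equal $1$. Their derivatives in $\eps$ there are $C-t/(1-\alpha)$, $C'$ and $C+t/\alpha$, where $C$ and $C'$ do not depend on $t$. So we can fix $t$ such that \eqref{eq:c1} holds for all sufficiently small $\eps>0$.

As $\eps\to0$ we have $f(z_u)\to1/4$. For $v\ne u$ we have $x_v\ne x_u=1/2$, so $f(z_v)\to x_v(1-x_v)<1/4$. Hence the finitely many inequalities \eqref{eq:c2} also hold for small $\eps>0$. Fix such an $\eps$.

Conditions \eqref{eq:c1} and \eqref{eq:c2} are unchanged when the two coordinates are divided by $U_\emptyset$ and $V_\emptyset$. By \eqref{eq:rec}, they are then finitely many strict inequalities between continuous functions of finitely many of the numbers $p_w,q_w$. So they remain true when these numbers are close enough to $\alpha$ and $\beta$, respectively. This covers the biased model in a neighbourhood of $(\alpha,\beta)$. It also covers the uniform model when $(k/n,l/n)$ is close to $(\alpha,\beta)$ and $n$ is large, in which case all the words involved are admissible.
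\end{proof}

\end{document}
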